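\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\lip}{\mathrm{Lip}_\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for boundedness\\ in the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu=\frac12\partial_x^2u+\sigma(u)\dot W$, where $\dot W$ is space-time white noise and $\sigma$ is Lipschitz, vanishes at $0$, and is positive on $(0,\infty)$. When $\sigma(z)/z$ tends to a positive limit at a Dini rate as $z\downarrow0$, we determine, for every $t>0$, exactly which nonnegative initial measures make $u_t$ a bounded function, and which make it vanish at infinity.

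If $\sigma$ is merely differentiable at $0$, with $\sigma'(0)>0$, then boundedness is lost at a nonrandom time, which we compute. In particular, the random time in the trichotomy of Chen, Khoshnevisan and Kim is then the constant $32\Lambda^3/(9\sigma'(0)^4)$.
\end{abstract}

\section{Introduction}

This paper is about the spatial supremum of the solution to
\begin{equation}\label{heat}
\frac{\partial}{\partial t}u_t(x)=\frac12\frac{\partial^2}{\partial x^2}u_t(x)+\sigma(u_t(x))\dot W_t(x)\qquad(t>0,\ x\in\R).
\end{equation}
Here $\dot W$ is space-time white noise, $\sigma$ is Lipschitz with $\sigma(0)=0$, and $u_0$ is a nonrandom, nonzero, nonnegative measure. A viscosity $\varkappa/2$ can be reduced to $1/2$ by a time change; it replaces $\lambda^4t$ by $\lambda^4t/\varkappa$ in our results.

Conus, Joseph and Khoshnevisan \cite{CJK} showed that $u_t$ is typically unbounded when $u_0$ is bounded away from zero. In the other direction, Conus, Joseph, Khoshnevisan and Shiu \cite[Theorem 1.1]{CJKS}, extending \cite{FK}, proved that $u_t$ is bounded when $u_0$ is a finite measure of compact support.

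The best result that we know between these extremes is due to Chen, Khoshnevisan and Kim \cite{CKK}. They assume that $\inf_z|\sigma(z)/z|>0$, that $u_0$ is a bounded even function which decreases to zero on $\R_+$, and that
\[
\Lambda:=\lim_{|x|\to\infty}|\log u_0(x)|/(\log|x|)^{2/3}
\]
exists. Then $u_t$ is bounded for all $t>0$ if $\Lambda=\infty$, and for no $t>0$ if $\Lambda=0$. Otherwise, boundedness is lost at a random time that lies between two constants. This leaves open the value of that time, the behavior at that time, and the case of general initial data.

We settle these three questions under the following conditions:
\begin{itemize}
\item[(P)] $\sigma(z)>0$ for all $z>0$.
\item[(D)] For some $\lambda>0$, the function $\omega(z):=\sup_{0<y\le z}|y^{-2}\sigma(y)^2-\lambda^2|$ satisfies $\int_0^1z^{-1}\omega(z)\,\d z<\infty$.
\end{itemize}
Condition (D) holds if $\sigma$ is $C^{1+\epsilon}$ near $0$ and $\sigma'(0)=\lambda$. Up to the sign of $\sigma$, (P) cannot be dropped, since every positive zero of $\sigma$ is a bounded solution. For monotone data our criterion takes the following form.

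\begin{theorem}\label{th:intro}
Assume \textnormal{(P)} and \textnormal{(D)}, and let $u_0$ be a bounded even function that is nonincreasing on $\R_+$. Fix $t>0$. If
\begin{equation}\label{O}
u_0(x)=O\left(\exp\left\{-\left(\tfrac{9}{32}\lambda^4t\right)^{1/3}(\log|x|)^{2/3}\right\}\right)\quad\text{as }|x|\to\infty,
\end{equation}
then $\sup_xu_t(x)<\infty$ a.s. If \eqref{O} fails, then $\sup_xu_t(x)=\infty$ a.s.
\end{theorem}

The constant in \eqref{O} was found by X.~Chen \cite{XChen} as the first-order growth rate of $\log\max_{|x|\le R}u_t(x)$ when $\sigma(z)=\lambda z$ and $u_0\equiv1$. See also \cite{CG,GH} for upper tails in the linear case. A necessary and sufficient condition requires more than first-order asymptotics. The solution climbs from height $\e^{-\ell}$ to height one with probability roughly $\exp(-c\ell^{3/2})$. We determine that probability, for nonlinear $\sigma$, up to a factor $\exp(O(\sqrt\ell))$. This is the same factor by which it changes when the target height is multiplied by a constant.

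\section{Some background material}

\subsection{Solutions}

Let $p_t(x):=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. A nonnegative measure $\mu$ is \emph{admissible} if $(p_t*\mu)(x)<\infty$ for all $t>0$ and $x\in\R$. All initial measures below are admissible. Equation \eqref{heat} means, in the sense of Walsh \cite{Walsh}, that
\[
u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(x-y)\sigma(u_s(y))\,W(\d s\,\d y).
\]
The existence theory of \cite{CJKS} was extended to admissible measures by Chen and Dalang \cite{CD,CD2}. The solution is unique, has the Markov property, and is continuous on $(0,\infty)\times\R$.

We call $\sigma$ the \emph{coefficient} of the equation. We also allow coefficients that are step functions of time, by restarting at each step. As usual, two solutions with the same initial measure and noise agree up to a stopping time if their coefficients agree along one of them up to that time. We write $\|\cdot\|_q$ for the $L^q(\P)$ norm, and use the Burkholder--Davis--Gundy (BDG) inequality with constant $2\sqrt q$ \cite{CarlenKree}.

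\subsection{Four known results}

\begin{enumerate}
\item[(F1)] \cite{Mueller,ChenHuang} If the coefficient and the noise are fixed, then ordered initial measures give a.s.\ ordered solutions. In particular, $u\ge0$.

\item[(F2)] \cite[Theorem 1.5]{ChenKim} Let $u$ and $u^*$ have the same initial measure, and Lipschitz coefficients that vanish at $0$ and satisfy $\sigma\ge\sigma^*\ge0$ on $\R_+$. Then
\[
\E f(u_t(x_1),\dots,u_t(x_m))\ge\E f(u^*_t(x_1),\dots,u^*_t(x_m))
\]
for every nonnegative $f\in C^2(\R_+^m)$ whose first and second partial derivatives are all bounded and nonnegative.

\item[(F3)] \cite{BC} Let $v$ have coefficient $\sqrt b\,z$ and a bounded initial function $f\ge0$. Then $\E\prod_{i=1}^qv_s(x_i)=(\mathcal P_sf^{\otimes q})(x)$, where
\[
(\mathcal P_sF)(x):=\E_x\Big[F(X_s)\exp\Big(b\sum_{i<j}L^{ij}_s\Big)\Big].
\]
Here $X$ is Brownian motion in $\R^q$, and $L^{ij}_s:=\int_0^s\delta_0(X^i_r-X^j_r)\,\d r$.

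\item[(F4)] \cite{Ehrhard} Let $Z$ be a standard Gaussian vector and $\Phi$ the standard normal distribution function. For convex sets $A,B$ of positive measure,
\[
2\Phi^{-1}\big(\P\{Z\in\tfrac12(A+B)\}\big)\ge\Phi^{-1}(\P\{Z\in A\})+\Phi^{-1}(\P\{Z\in B\}).
\]
\end{enumerate}

\section{The main result}

For an integer $\ell\ge1$, partition the line into the \emph{cells}
\[
J_j:=[j\ell^{-1/2},(j+1)\ell^{-1/2})\qquad(j\in\Z).
\]
Write $\av\mu_j:=\sqrt\ell\,\mu(J_j)$ for the average density of a measure or function $\mu$ on $J_j$. A cell is \emph{$\ell$-heavy} if $\av{u_0}_j\ge\e^{-\ell}$. Let $N(\ell)\le\infty$ be the number of $\ell$-heavy cells. Since $u_0\neq0$, a fixed bounded interval meets an $\ell$-heavy cell for every large $\ell$. Define
\[
c_t:=\frac{4\sqrt2}{3\lambda^2\sqrt t},\qquad
\Gamma_t:=\limsup_{\ell\to\infty}\frac{\log N(\ell)-c_t\ell^{3/2}}{\sqrt\ell}\in[-\infty,\infty].
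\]

\begin{theorem}\label{th:main}
Assume \textnormal{(P)} and \textnormal{(D)}. For every admissible $u_0\ne0$ and every $t>0$, almost surely,
\[
\limsup_{|x|\to\infty}u_t(x)\ \begin{cases}=0&\text{if }\Gamma_t=-\infty,\\ \in(0,\infty)&\text{if }\Gamma_t\in\R,\\ =\infty&\text{if }\Gamma_t=+\infty.\end{cases}
\]
Thus $u_t$ is a.s.\ bounded if $\log N(\ell)\le c_t\ell^{3/2}+O(\sqrt\ell)$, and a.s.\ unbounded otherwise.
\end{theorem}

The next theorem treats all times at once and does not need (D). Set
\[
\gamma:=\limsup_{\ell\to\infty}\frac{\log N(\ell)}{\ell^{3/2}},\qquad
\overline\lambda:=\limsup_{z\downarrow0}\frac{|\sigma(z)|}z,\qquad
\underline\lambda:=\liminf_{z\downarrow0}\frac{|\sigma(z)|}z.
\]

\begin{theorem}\label{th:time}
Let $\sigma$ be Lipschitz with $\sigma(0)=0$, and let $u_0\neq0$ be admissible.
\begin{enumerate}
\item[\textnormal{(i)}] If $\gamma<\infty$, then a.s.\ $\lim_{|x|\to\infty}u_t(x)=0$ for all $t>0$ with $9\overline\lambda{}^4\gamma^2t<32$.
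\item[\textnormal{(ii)}] If \textnormal{(P)} holds and $\underline\lambda>0$, then a.s.\ $\sup_xu_t(x)=\infty$ for all $t$ with $9\underline\lambda^4\gamma^2t>32$.
\end{enumerate}
\end{theorem}

So if (P) holds and $\sigma'(0)=\lambda>0$, then boundedness is lost at the nonrandom time
\[
t_c:=\frac{32}{9\lambda^4\gamma^2}\in[0,\infty].
\]
Under (D), Theorem \ref{th:main} also decides what happens at $t_c$. We do not obtain a necessary and sufficient condition when $\underline\lambda<\overline\lambda$ or $\overline\lambda=0$, nor at the single time $t_c$ when (D) fails.

\section{Two examples}

\begin{example}
Suppose that $\sum_{n\in\Z}u_0([n,n+1))^p<\infty$ for some $p\in(0,\infty)$. A heavy cell meets a unit interval of mass at least $\frac12\ell^{-1/2}\e^{-\ell}$. Hence $N(\ell)\le C\ell^{(p+1)/2}\e^{p\ell}$ and $\gamma=0$. For every Lipschitz $\sigma$ with $\sigma(0)=0$, the solution therefore vanishes at infinity at all positive times. This contains \cite[Theorem 1.1]{CJKS}.
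\end{example}

\begin{example}
In the setting of \cite{CKK} we have $\gamma=\Lambda^{-3/2}$, so $t_c=32\Lambda^3/(9\lambda^4)$. Assume (P) and (D), and let
\[
f(x):=\exp\{-\Lambda(\log(\e+|x|))^{2/3}\}\qquad(0<\Lambda<\infty).
\]
If $u_0=f$, then $\log N(\ell)=(\ell/\Lambda)^{3/2}+O(\log\ell)$. So $u_{t_c}$ is bounded but does not vanish at infinity. If $u_0=\sum_{n\in\Z}f(n)\delta_n$, then
\[
\log N(\ell)=\big((\ell+\tfrac12\log\ell)/\Lambda\big)^{3/2}+O(1),
\]
and $u_{t_c}$ is unbounded. These two measures give comparable mass to each interval $[n,n+1)$. Thus the shrinking cells in the criterion cannot be replaced by unit intervals.
\end{example}

\section{Preliminaries}

From now on $t$ ranges over a fixed compact subinterval of $(0,\infty)$, and $\ell$ is a sufficiently large integer. Constants $C,c>0$ do not depend on $t$ or $\ell$. We put
\[
\beta:=\lambda^2,\qquad h:=\frac1\ell,\qquad a:=\frac{\beta^2t}{24},\qquad k:=\left\lceil\sqrt{\ell/(3a)}\,\right\rceil,
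\]
\[
I(s):=\sup_{q\ge0}\,(qs-aq^3)=c_ts^{3/2},\qquad |\mu|_q:=\Big(\sum_j\av\mu_j^q\Big)^{1/q}.
\]
Then $k\asymp\sqrt\ell$ and $3ak^2=\ell+O(k)$. If $s=\ell+O(k)$, the maximizer in $I(s)$ is $k+O(1)$, and so
\begin{equation}\label{legendre}
ks-ak^3=I(s)+O(k).
\end{equation}

\subsection{Equations with a bounded potential}

Let $g$ be predictable with $|g|\le L$, and consider
\begin{equation}\label{lin}
w_s(x)=(p_s*\mu)(x)+\int_{(0,s)\times\R}p_{s-r}(x-y)g_r(y)w_r(y)\,W(\d r\,\d y).
\end{equation}
We consider only solutions such that $\|w_s(x)\|_2\le C(p_s*\nu)(x)$ on bounded time intervals, for some admissible $\nu$. The following estimates are standard (compare \cite{CD2,ChenHuang,Huang}), but we need to know how the constants depend on $q$.

\begin{lemma}\label{lem:basic}
Equation \eqref{lin} has a unique solution. For $q\ge2$ and $0<s\le T$,
\begin{equation}\label{mom}
\|w_s(x)\|_q\le C(p_s*\mu)(x).
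\end{equation}
For $q\ge32$, $0<t_0<T$ and $j\in\Z$, the norm $H_j$ of $w$ in the H\"older space $C^{1/8}([t_0,T]\times[j,j+1])$ satisfies
\begin{equation}\label{hol}
\|H_j\|_q\le C\int\e^{-|y-j|}\,\mu(\d y).
\end{equation}
The constants depend only on $t_0$, $T$, and an upper bound for $L\sqrt q$.
\end{lemma}

\begin{proof}
As a function of $y$, the ratio $p_{s-r}(x-y)p_r(y-z)/p_s(x-z)$ is a normal density with variance $r(s-r)/s$. By Minkowski's inequality,
\[
\int p_{s-r}(x-y)^2(p_r*\mu)(y)^2\,\d y\le(p_s*\mu)(x)^2\left(r^{-1/2}+(s-r)^{-1/2}\right).
\]
By BDG, the stochastic integral in \eqref{lin} therefore has operator norm at most $CL\sqrt q\,\alpha^{-1/4}$ for the norm
\[
\sup_{s\le T,\,x\in\R}\e^{-\alpha s}\|w_s(x)\|_q/(p_s*\mu)(x).
\]
Taking $\alpha$ large gives existence and \eqref{mom}. The same contraction, with $q=2$ and a suitable $\nu$ in place of $\mu$, gives uniqueness.

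Let $R$ be the integral in \eqref{hol}. By \eqref{mom}, $\|w_r(y)\|_q\le CR\e^{|y-j|}$ for $t_0/2\le r\le T$. Restart \eqref{lin} at time $t_0/2$. BDG and the usual $L^2$ bounds for increments of the heat kernel give
\[
\|w_s(x)-w_{s'}(x')\|_q\le CR\left(|s-s'|^{1/4}+|x-x'|^{1/2}\right)
\]
on the rectangle. The weight $\e^{|y-j|}$ is absorbed by the Gaussian tails. Dyadic chaining now bounds $\|H_j\|_q$ by $CR\sum_{m\ge0}2^{m/8}2^{-m/4}4^{m/q}$, and this series is bounded uniformly in $q\ge32$.
\end{proof}

The same contraction constructs the solutions of \eqref{heat}. Such a solution satisfies \eqref{lin} with $L=\lip$, and so does the difference of two solutions with ordered initial measures. The proof of \eqref{mom} also allows a drift $g'w$ with $g'$ bounded and predictable, because $p_{s-r}*p_r*\mu=p_s*\mu$. Finally, if $\mu$ is finite, then \eqref{hol} shows that $w_s$ is a.s.\ bounded and integrable.

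\begin{lemma}\label{lem:short}
If $w$ solves \eqref{lin} and $k-1\le q\le2k$, then
\[
\E\sum_j\sup_{[h,2h]\times J_j}|w|^q\le C^q|\mu|_q^q.
\]
\end{lemma}

\begin{proof}
The field $w_{s/\ell}(x/\sqrt\ell)$ solves \eqref{lin} with a new white noise and a potential bounded by $L\ell^{-1/4}$. Its initial measure gives mass $\av\mu_i$ to $[i,i+1)$. Since $L\ell^{-1/4}\sqrt q\le C$, \eqref{hol} bounds the $L^q(\P)$ norm of the $j$th supremum by $C\sum_i\e^{-|i-j|}\av\mu_i$. Apply Young's convolution inequality.
\end{proof}

\subsection{Comparison with linear equations}

In the rest of this section $b\ge0$ is a step function of time, and $v$ is the solution with coefficient $\sqrt{b(s)}\,z$ and a finite initial measure $\mu$. The next lemma is a time-dependent relative of the comparison theorems in \cite{CFG,JKM,ChenKim}. We prove it by realizing one solution as a conditional expectation of the other.

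\begin{lemma}\label{lem:convex}
Let $w$ be the solution with coefficient $\varsigma(s,z)$ and initial measure $\mu$. Let $F$ be a nonnegative convex function of finitely many cell averages, or let $F=|\cdot|_q^q$. If $\varsigma(s,z)^2\le b(s)z^2$ for all $s,z\ge0$, then $\E F(w_s)\le\E F(v_s)$. If $\varsigma(s,z)^2\ge b(s)z^2$ for all $s,z\ge0$, then $\E F(w_s)\ge\E F(v_s)$.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be white noises for a common filtration, with predictable covariation $\vartheta_r(y)\,\d r\,\d y$. Suppose that $Y$ solves \eqref{lin} with noise $W_1$ and potential $g$, and that $\vartheta g$ is predictable for the filtration of $W_2$. We claim that $\bar Y_s(x):=\E[Y_s(x)\mid W_2]$ solves \eqref{lin} with noise $W_2$ and potential $\vartheta g$.

The field $\bar Y$ is adapted to $W_2$. Every $\zeta\in L^2$ that is measurable with respect to $W_2$ has the form $\E\zeta+\int\phi\,\d W_2$, with $\phi$ predictable for $W_2$. Hence
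\[
\E[\zeta Y_s(x)]=(p_s*\mu)(x)\,\E\zeta+\int_0^s\!\!\int p_{s-r}(x-y)\,\E[(\phi\vartheta gY)_r(y)]\,\d y\,\d r.
\]
We may replace $Y$ by $\bar Y$ on both sides, and this proves the claim.

Now put $g:=\varsigma(s,w)/w$, with $g:=\sqrt b$ where $w=0$. Let $\vartheta:=g/\sqrt b$ in the first case and $\vartheta:=\sqrt b/g$ in the second, with $0/0:=1$. Then $|\vartheta|\le1$. Take an independent white noise $W^\perp$, and drive $v$ by
\[
\d W':=\vartheta\,\d W+\sqrt{1-\vartheta^2}\,\d W^\perp.
\]
This is a white noise by L\'evy's characterization. By the claim and uniqueness, $w=\E[v\mid W]$ in the first case and $v=\E[w\mid W']$ in the second. Jensen's inequality and monotone convergence finish the proof.
\end{proof}

\subsection{Moments of linear equations}

We use the ground state of the attractive delta Bose gas, which is familiar in this context from \cite{Kardar,BC}.

\begin{lemma}\label{lem:moments}
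Suppose that $b$ takes values in a fixed compact subset of $(0,\infty)$, and that $v_0=f\ge0$ is bounded and integrable. Let $q\in[k-1,2k]$ be an integer, let $s\le t$, and put
\[
V:=|f|_q^q\exp\Big(\frac{q^3}{24}\int_0^sb(r)^2\,\d r\Big).
\]
If $b$ is nondecreasing, then $\E|v_s|_q^q\le C^qV$. If $b$ is nonincreasing, then $\E|v_s|_q^q\ge C^{-q}V$. The constant does not depend on the number of steps of $b$.
\end{lemma}

\begin{proof}
For a constant $b>0$ define
\[
\psi_b(x):=\exp\Big(-\frac b2\sum_{i<j}|x_i-x_j|\Big),\qquad F_b(f):=\int_{\R^q}\psi_b(x)\prod_{i=1}^qf(x_i)\,\d x.
\]
In the notation of (F3), Tanaka's formula gives
\[
\psi_b(X_s)\exp\Big(b\sum_{i<j}L_s^{ij}\Big)=\psi_b(X_0)\exp\Big(-\frac b2\sum_i\int_0^s\sum_{j\ne i}\operatorname{sgn}(X^i_r-X^j_r)\,\d X^i_r\Big).
\]
The martingale in the last exponent has the nonrandom quadratic variation
\[
\frac{b^2s}4\sum_{m=1}^q(2m-q-1)^2=\frac{b^2s\,q(q^2-1)}{12}.
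\]
Thus $\mathcal P_s\psi_b=\e^{b^2sq(q^2-1)/24}\psi_b$. By time reversal, $\mathcal P_s$ is symmetric with respect to Lebesgue measure. Therefore, for constant $b$,
\begin{equation}\label{eigen}
\E F_b(v_s)=\e^{b^2sq(q^2-1)/24}F_b(f).
\end{equation}

Next we show that
\begin{equation}\label{equiv}
C^{-q}|f|_q^q\le\ell^{q/2}F_b(f)\le C^q|f|_q^q.
\end{equation}
Moving each $x_i$ within its cell changes $\log\psi_b$ by at most $bq^2\ell^{-1/2}\le Cq$. The lower bound follows by keeping only the configurations that lie in a single cell. For the upper bound we may, at the cost of a factor $C^q$, take $f$ constant on cells. The inequality $\prod_if(x_i)\le q^{-1}\sum_if(x_i)^q$ and integration over the gaps between the ordered points then give
\[
F_b(f)\le q!\prod_{m=1}^{q-1}\frac2{bm(q-m)}\int f^q
=\frac{q(2/b)^{q-1}}{(q-1)!}\,\ell^{-1/2}|f|_q^q.
\]
Since $q\asymp\sqrt\ell$, this proves \eqref{equiv}.

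For a step function $b$, apply \eqref{eigen} on each step, using the Markov property. The functional $F_b$ decreases as $b$ increases, so each change of $b$ gives an inequality in the required direction. We need \eqref{equiv} only at the initial and final times.
\end{proof}

\subsection{From moments to tails}

By themselves, moment bounds with errors $C^k$ do not give lower bounds on tails with errors $C^k$. The missing information comes from Ehrhard's inequality. That inequality was applied to convex Gaussian functionals in \cite{PV}, and to polymer partition functions in \cite{LX}. Say that a random variable $\xi$ has the \emph{Ehrhard property} if $G(s):=\Phi^{-1}(\P\{\xi\le s\})$ satisfies
\[
2G\big(\tfrac12(s+s')\big)\ge G(s)+G(s')\qquad\text{whenever }G(s),G(s')>-\infty.
\]

\begin{lemma}\label{lem:ehr}
For every $j$, $\log\av{v_t}_j$ has the Ehrhard property.
\end{lemma}

\begin{proof}
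We use finite-dimensional projections, as in \cite{QRV}. Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2([0,t]\times\R)$ that consists of bounded functions, and put $Z_i:=\int e_i\,\d W$. For a continuous path $X$, put $H_i:=\int_0^t\sqrt{b(s)}\,e_i(s,X_s)\,\d s$. Let $\nu$ be Wiener measure with initial measure $\mu$, weighted by $\sqrt\ell\,\1_{J_j}(X_t)$.

For $\phi=\sum_{i\le m}\alpha_ie_i$, the function $\E[v_s(x)\exp(\int\phi\,\d W-\frac12\int\phi^2)]$ solves the heat equation with potential $\sqrt b\,\phi$. By the Feynman--Kac formula,
\[
\E\Big[\av{v_t}_j\,\e^{\sum_{i\le m}(\alpha_iZ_i-\alpha_i^2/2)}\Big]=\int\e^{\sum_{i\le m}\alpha_iH_i}\,\d\nu.
\]
The same identity holds with $\av{v_t}_j$ replaced by
\[
Y_m:=\int\e^{\sum_{i\le m}(Z_iH_i-H_i^2/2)}\,\d\nu.
\]
Hence $Y_m=\E[\av{v_t}_j\mid Z_1,\dots,Z_m]$, which converges a.s.\ to $\av{v_t}_j$. By H\"older's inequality, $\log Y_m$ is a convex function of $(Z_1,\dots,Z_m)$. So it has the Ehrhard property, by (F4) applied to its sublevel sets. Apply that property at $s+\delta$ and $s'+\delta$, let $m\to\infty$, and then let $\delta\downarrow0$.
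\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $\xi$ has the Ehrhard property, and that
\[
\E\e^{q\xi}\le\e^{aq^3+C_0k}\quad(q=k-1,k,k+1),\qquad\E\e^{k\xi}\ge\e^{ak^3-C_0k}.
\]
Then $\P\{\xi>s\}\ge\e^{-I(s)-Ck}$ whenever $|s-\ell|\le k$.
\end{lemma}

\begin{proof}
Put $s_0:=3ak^2$ and $B:=4a+2C_0+2$. The moments of order $k\pm1$ give
\[
\E\big[\e^{k\xi};\,\pm(\xi-s_0)>Bk\big]\le\e^{a(k\pm1)^3\mp s_0-Bk+C_0k}\le\e^{ak^3-C_0k-2k}.
\]
So at least half of $\E\e^{k\xi}$ comes from the event $\{|\xi-s_0|\le Bk\}$. Cover this range by $O(k)$ unit intervals. One of them, $(s_*,s_*+1]$, contributes at least $\e^{ak^3-Ck}$. Thus $s_*=\ell+O(k)$ and
\[
\P\{\xi>s_*\}\ge\e^{ak^3-ks_*-Ck}\ge\e^{-I(s_*)-Ck}.
\]
On the other hand, Chebyshev's inequality and \eqref{legendre} give $\P\{\xi>r\}\le\e^{-I(r)+Ck}$ for all $r=\ell+O(k)$.

Let $G_0:=\sqrt{2I}$. In this range, $G_0\asymp k^{3/2}$ and $|G_0''|\le Ck^{-5/2}$. Since
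\begin{equation}\label{gauss}
(6z)^{-1}\e^{-z^2/2}\le1-\Phi(z)\le\e^{-z^2/2}\qquad(z\ge1),
\end{equation}
the two tail bounds imply that
\[
G(s_*)\le G_0(s_*)+Ck^{-1/2},\qquad G(r)\ge G_0(r)-Ck^{-1/2}.
\]
Take $r=2s_*-s$. The Ehrhard property and Taylor's formula yield
\[
G(s)\le2G(s_*)-G(r)\le2G_0(s_*)-G_0(r)+Ck^{-1/2}\le G_0(s)+Ck^{-1/2}.
\]
Now apply the lower bound in \eqref{gauss}.
\end{proof}

\section{Estimates for small initial measures}

In this section $u$ solves \eqref{heat} with a finite initial measure $\mu$. Define
\[
n:=\lfloor t\ell\rfloor,\qquad T_i:=[ih,(i+1)h),\qquad\eta:=\frac{k^2}{24\ell},\qquad\rho_i:=\e^{-(n-i)\eta\beta^2}.
\]
Note that $\eta\asymp1$ and $\eta\beta^2n\le ak^2$. For upper bounds we need only half of (D):
\begin{itemize}
\item[(D$^+$)] There is a bounded nondecreasing $\omega\ge0$, with $\int_0^1z^{-1}\omega(z)\,\d z<\infty$, such that $\sigma(y)^2\le(\beta+\omega(z))y^2$ whenever $0\le y\le z$.
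\end{itemize}
Under either (D) or (D$^+$),
\begin{equation}\label{dini}
\sum_{i\ge0}\omega\big(\e^{-i\eta\beta^2}\big)\le C.
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{pr:upper}
Assume \textnormal{(D$^+$)}. There exist $\theta\in[0,1)$ and $C$ such that, whenever $|\mu|_k\le2\e^{-\ell}$ and $M>0$,
\[
\P\Big\{\sup_{T_i\times\R}u>M\rho_i\text{ for some }1\le i\le n\Big\}\le\e^{-I(\ell)+k(C-\log M+\theta\log_+M)}.
\]
\end{proposition}

\begin{proof}
Define levels $z_i$ backwards by
\[
z_n:=M,\qquad\beta_i:=\beta+\omega(z_i),\qquad z_{i-1}:=z_i\e^{-\eta\beta_i^2}\qquad(1\le i\le n).
\]
Then $z_i\le M\rho_i$, and $\beta_i$ is nondecreasing in $i$. Let $\tilde u$ be the solution whose coefficient is $\sigma$ on $T_0$, and is $\sigma(z)$ truncated to $[-\sqrt{\beta_i}\,z,\sqrt{\beta_i}\,z]$ on $T_i$ for $1\le i\le n$. The truncation has no effect when $z\le z_i$. So it suffices to bound the probability that $\tilde u$ exceeds $z_i$ on $T_i\times\R$ for some $i$.

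We apply Lemma \ref{lem:short} from time $0$, Lemmas \ref{lem:convex} and \ref{lem:moments} between times $h$ and $(i-1)h$, and Lemma \ref{lem:short} again from time $(i-1)h$. Only the last step is needed if $i=1$. Since $k^3h/24=k\eta$, we obtain
\[
\E\sup_{T_i\times\R}\tilde u^k\le C^k|\mu|_k^k\exp\Big(k\eta\sum_{j=1}^i\beta_j^2\Big)=C^k|\mu|_k^k\,(z_i/z_0)^k.
\]
Because $n\le C^k$, the probability in question is at most $(C\e^{-\ell}/z_0)^k$.

It remains to bound $z_0$ from below. We have
\[
\log(M/z_0)=\eta\sum_{j=1}^n\beta_j^2\le ak^2+\eta\sum_{j=1}^n(\beta_j^2-\beta^2).
\]
By \eqref{dini}, the indices with $z_j\le1$ contribute at most $C$ to the last term. Put $\theta:=1-\beta^2/(\beta+\sup\omega)^2$, so that $\beta_j^2-\beta^2\le\theta\beta_j^2$. The sum of $\eta\beta_j^2=\log(z_j/z_{j-1})$ over the indices with $z_j>1$ is at most $\log_+M+C$. Hence
\[
-\log z_0\le ak^2-\log M+\theta\log_+M+C,
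\]
and \eqref{legendre} completes the proof.
\end{proof}

\subsection{The lower bound}

We first show that a cell average can be doubled in one time step, at cost $\e^{-O(\sqrt\ell)}$.

\begin{lemma}\label{lem:double}
Assume \textnormal{(P)} and $\underline\lambda>0$, and fix $M\ge1$. If $0<\alpha\le M$ and $\av\mu_j\ge\alpha$, then $\P\{\av{u_h}_j\ge2\alpha\}\ge\e^{-C_M\sqrt\ell}$.
\end{lemma}

\begin{proof}
By (F1) and translation, we may suppose that $j=0$, that $\mu$ is carried by $J_0$, and that $\av\mu_0=\alpha$. Then $U_s(x):=u_{s/\ell}(x/\sqrt\ell)/\alpha$ starts from a probability measure $\nu$ on $[0,1]$. Its coefficient is $\ell^{-1/4}\varsigma$, where $\varsigma(z):=\sigma(\alpha z)/\alpha$. Set
\[
c:=\min\{p_s(x):\tfrac14\le s\le1,\ |x|\le1\},\qquad K:=1+12/c,
\]
and choose $B$ such that $Bc^2\inf_{0<z\le KM}\sigma(z)/z\ge48$.

Let $\Q$ be the Cameron--Martin measure under which the noise of $U$ has mean $B\ell^{1/4}\1_{[0,1]^2}$. Under $\Q$ we have $U=Z+R$, where
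\[
Z_s:=p_s*\nu+B\int_0^sp_{s-r}*\big(\1_{[0,1]}\varsigma(U_r)\big)\,\d r
\]
and $R$ is the stochastic integral against the centered noise. The $L^4(\P)$ bound \eqref{mom} and the Cauchy--Schwarz inequality put $U$ in the class of Lemma \ref{lem:basic} under $\Q$. The version of \eqref{mom} with drift then gives
\[
\E_\Q R_s(x)^2\le C_B\ell^{-1/2}\qquad(\tfrac14\le s\le1).
\]
So, for large $\ell$, the following holds with $\Q$-probability at least $1/2$: $|\int_0^1R_1(x)\,\d x|\le1$, and $|R|\le c/2$ on a subset of $[\frac14,\frac34]\times[0,1]$ of area at least $1/4$. On that subset $U\ge c/2$, because $Z\ge c$. There are two cases.

If $U>K$ on half of the subset, then $Z\ge K-1$ there. We average the inequality $Z_1\ge p_{1-s}*Z_s$ over $s\in[\frac14,\frac34]$, and find that $Z_1\ge c(K-1)/4=3$ on $[0,1]$. Otherwise $c/2\le U\le K$ on a set of area at least $1/8$. The drift term alone then gives $Z_1\ge3$ on $[0,1]$, by the choice of $B$.

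In both cases the event $A:=\{\int_0^1U_1(x)\,\d x\ge2\}$ occurs. Therefore
\[
\tfrac14\le\Q(A)^2\le\P(A)\,\E\big[(\d\Q/\d\P)^2\big]=\P(A)\,\e^{B^2\sqrt\ell}.\qedhere
\]
\end{proof}

Call $\mu$ a \emph{seed} if it is carried by one cell and has average density $\e^{-\ell}$ on that cell.

\begin{proposition}\label{pr:lower}
Assume \textnormal{(P)} and \textnormal{(D)}, and fix $M\ge1$. For every seed $\mu$ there is a nonrandom cell $J_j$, within distance $\ell$ of the cell of $\mu$, such that
\[
\P\{\av{u_t}_j\ge M\}\ge\e^{-I(\ell)-C_M\sqrt\ell}.
\]
The constant depends on $\sigma$ only through $\lambda$, upper bounds for $\lip$ and $\omega$, and a lower bound for the function $R\mapsto\inf_{0<z\le R}\sigma(z)/z$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear equation.} Put $b_0:=0$ and
\[
b_i:=\min\Big\{\beta,\inf_{0<z\le\rho_i}\sigma(z)^2/z^2\Big\}\qquad(1\le i\le n).
\]
For $i\ge1$ these numbers are nonincreasing and bounded away from zero, and $\beta-b_i\le\omega(\rho_i)$. Let $v$ start from $\mu$ and have coefficient $\sqrt{b_i}\,z$ on $T_i$. Then $v_h=p_h*\mu$, so that $p_1(1)\e^{-\ell}\le|v_h|_q\le\e^{-\ell}$.

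Starting at time $h$, compare with the constant $\beta$ by Lemma \ref{lem:convex}. Lemma \ref{lem:moments} gives
\begin{equation}\label{vup}
\E|v_t|_q^q\le\e^{aq^3-q\ell+Ck}\qquad(k-1\le q\le2k).
\end{equation}
By \eqref{dini}, $k\eta\sum_{i=0}^n(\beta^2-b_i^2)\le Ck$. So the other half of Lemma \ref{lem:moments} gives
\begin{equation}\label{vlow}
\E|v_t|_k^k\ge\e^{ak^3-k\ell-Ck}.
\end{equation}

If $J_j$ is at distance $d$ from the cell of $\mu$, then $\E\av{v_t}_j\le\e^{-d^2/(2t)}$. By \eqref{vup} and the Cauchy--Schwarz inequality,
\[
\E\av{v_t}_j^k\le\big(\E\av{v_t}_j\big)^{1/2}\big(\E\av{v_t}_j^{2k-1}\big)^{1/2}\le\e^{-d^2/(4t)+C\ell^{3/2}}.
\]
The cells with $d>\ell$ thus contribute at most $\e^{-c\ell^2}$ to \eqref{vlow}, which is negligible. There are $O(\ell^{3/2})$ other cells. For one of them, say $J_j$, we have $\E\av{v_t}_j^k\ge\e^{ak^3-k\ell-Ck}$. By Lemma \ref{lem:ehr}, we may apply Lemma \ref{lem:tail} to $\xi:=\ell+\log\av{v_t}_j$. Let $C_1$ be the resulting constant.

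Fix $A\ge4$, and put $\epsilon:=\e^{-A}$ and $s:=\ell-A+\log2$. Since $I'(s)\sim k$, we have $I(\ell)-I(s)\ge Ak/2$ for large $\ell$. Consequently,
\begin{equation}\label{call}
\E(\av{v_t}_j-\epsilon)_+\ge\epsilon\,\P\{\xi>s\}\ge\e^{-I(\ell)+(A/4-C_1)k}.
\end{equation}

\emph{Step 2: the nonlinear equation.} Let $\hat u$ start from $\mu$ and have coefficient $\max\{\sigma(z),\sqrt{b_i}\,z\}$ on $T_i$. Define the stopping time
\[
\tau:=\inf\Big\{r\in[h,t]:\ \sup_xu_r(x)>\rho_i\text{ for the $i$ with }r\in T_i\Big\},
\]
where $\inf\varnothing:=\infty$. Then $\hat u=u$ up to time $\tau\wedge t$.

The process $S_r:=\av{p_{t-r}*\hat u_r}_j$, for $h\le r\le t$, is a continuous martingale that ends at $\av{\hat u_t}_j$. On $\{h<\tau\le t\}$ we have $S_\tau\le1$. On $\{\tau=h\}$ we have $S_\tau\le1+\sup_xu_h(x)^k$. Optional stopping, Proposition \ref{pr:upper} with $M=1$, and Lemma \ref{lem:short} give
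\[
\E[\av{\hat u_t}_j;\,\tau\le t]\le\P\{\tau\le t\}+C^k\e^{-k\ell}\le\e^{-I(\ell)+C_2k}.
\]
On $\{\tau=\infty\}$ we have $\hat u_t=u_t\le1$. Hence, by Lemma \ref{lem:convex},
\[
\E(\av{v_t}_j-\epsilon)_+\le\E(\av{\hat u_t}_j-\epsilon)_+\le\P\{\av{u_t}_j>\epsilon\}+\e^{-I(\ell)+C_2k}.
\]
Neither $C_1$ nor $C_2$ depends on $A$. Choose $A:=4(C_1+C_2+1)$ and compare with \eqref{call} to obtain
\begin{equation}\label{eps}
\P\{\av{u_t}_j>\epsilon\}\ge\e^{-I(\ell)}.
\end{equation}

\emph{Step 3: from $\epsilon$ to $M$.} Steps 1 and 2 hold with the same $\epsilon$ on a slightly larger compact interval of times. Put $m:=\lceil\log_2(M/\epsilon)\rceil$, and apply \eqref{eps} at time $t-mh$. This changes $I(\ell)$ by $O(\sqrt\ell)$. Then apply Lemma \ref{lem:double} and the Markov property $m$ times. The only properties of $\sigma$ that entered the constants are those listed in the statement.
\end{proof}

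\section{Proof of Theorems \ref{th:main} and \ref{th:time}}

We now return to the initial measure $u_0$. The passage from local to global estimates uses localization and Borel--Cantelli arguments, in the manner of \cite{CJK,CKK}.

\begin{proposition}\label{pr:bounded}
Assume \textnormal{(D$^+$)}, and fix $0<t_0<t$. Then
\[
\limsup_{|x|\to\infty}\sup_{t_0\le s\le t}u_s(x)
\]
is a.s.\ finite if $\Gamma_t<\infty$, and a.s.\ zero if $\Gamma_t=-\infty$.
\end{proposition}

\begin{proof}
Fix a large $\ell_0$ such that $N(\ell)<\infty$ for all $\ell\ge\ell_0$. This finiteness implies that $\sup_xu_0([x,x+1])<\infty$. For $x\in\Z$, let $\ell(x)$ be the least $\ell\ge\ell_0$ such that some $(\ell+1)$-heavy cell lies within distance $(\ell+1)^2$ of $x$. This number is finite because $u_0\ne0$. At most $3\ell^2N(\ell+1)$ integers $x$ have $\ell(x)=\ell$.

Suppose that $\ell:=\ell(x)>\ell_0$. Let $\mu$ be the restriction of $u_0$ to $[x-\ell^2,x+\ell^2]$, and let $u^\mu$ be the solution started from $\mu$. By minimality, no $\ell$-heavy cell meets this interval. Hence
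\[
|\mu|_k\le(3\ell^{5/2})^{1/k}\e^{-\ell}\le2\e^{-\ell},
\]
and Proposition \ref{pr:upper} applies to $u^\mu$. By \eqref{hol}, the supremum of $|u-u^\mu|$ over $[t_0,t]\times[x,x+1]$ has $L^{32}(\P)$ norm at most $C\e^{-\ell^2}$. It follows that
\[
\P\Big\{\sup_{[t_0,t]\times[x,x+1]}u>2M\Big\}\le\e^{-I(\ell)+k(C-\log M+\theta\log_+M)}+C_M\e^{-32\ell^2}.
\]
Multiply by $3\ell^2N(\ell+1)$ and sum over $\ell$. Recall that $\theta<1$, $k\asymp\sqrt\ell$, and $I(\ell+1)=I(\ell)+O(\sqrt\ell)$. The sum converges for all large $M$ if $\Gamma_t<\infty$, and for every $M>0$ if $\Gamma_t=-\infty$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proposition}\label{pr:unbounded}
Fix $M>0$ and $0<t_1\le t_2$. Suppose that for infinitely many $\ell$ there is a number $\pi_\ell\ge\e^{-C\ell^{3/2}}$ with the following properties:
\begin{enumerate}
\item[\textnormal{(a)}] $N(\ell)\pi_\ell\ge\e^{2\sqrt\ell}$.
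\item[\textnormal{(b)}] For each seed $\mu$ and each $t\in[t_1,t_2]$, some cell $J_j$ within distance $\ell$ of the cell of $\mu$ satisfies $\P\{\av{u^\mu_t}_j\ge M\}\ge\pi_\ell$.
\end{enumerate}
Then a.s.\ $\limsup_{|x|\to\infty}u_t(x)\ge M/2$ for all $t\in[t_1,t_2]$.
\end{proposition}

\begin{proof}
Take such an $\ell$, large, and put $m:=\lceil\e^{\sqrt\ell}/\pi_\ell\rceil$. By (a) we can select $m$ heavy cells outside $[-\ell^2,\ell^2]$, at mutual distances greater than $2\ell^2$. On the $i$th cell choose a seed $\mu_i\le u_0$, and let $u^i$ be the solution started from $\mu_i$. By (F1), $u\ge u^i$ for every $i$.

Let $V_i$ be the $\ell^2$-neighborhood of the $i$th cell. Let $\tilde u^i$ start from $\mu_i$ and be driven by $\1_{V_i}\dot W$. The fields $\tilde u^1,\dots,\tilde u^m$ are independent. By \eqref{mom}, for $s\le t_2$ the function $D(s):=\int\E|u^i_s(x)-\tilde u^i_s(x)|^2\,\d x$ satisfies $D(s)\le Cs^{-1/2}$ and
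\[
D(s)\le C\int_0^s(s-r)^{-1/2}\Big[D(r)+\int_{\R\setminus V_i}(p_r*\mu_i)(y)^2\,\d y\Big]\d r.
\]
The inner integral is at most $C\e^{-c\ell^4}$. By Gronwall's lemma, $D(s)\le C\e^{-c\ell^4}$. Thus, for every cell and every $s\le t_2$,
\begin{equation}\label{loc}
\P\big\{|\av{u^i_s}_j-\av{\tilde u^i_s}_j|>M/6\big\}\le C\sqrt\ell\,\e^{-c\ell^4}.
\end{equation}

Choose a grid in $[t_1,t_2]$ with mesh at most $\delta:=\e^{-\ell^2}$ and at most $C/\delta$ points. For each grid time $s$ and each $i$, let $j(i,s)$ be the cell given by (b). By \eqref{loc}, the event $\{\av{\tilde u^i_s}_{j(i,s)}\ge5M/6\}$ has probability at least $\pi_\ell/2$. By independence, the probability that at some grid time all $m$ of these events fail is at most
\[
C\delta^{-1}\exp\big(-\tfrac12\e^{\sqrt\ell}\big).
\]
The union of the events in \eqref{loc}, over all $i$ and all grid times $s$, with $j=j(i,s)$, has probability at most $Cm\delta^{-1}\sqrt\ell\,\e^{-c\ell^4}$. Finally, \eqref{hol} with $q=32$, summed over unit intervals, gives
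\[
\P\Big\{\max_{i\le m}\sup_{\substack{s,s'\in[t_1,t_2]\\|s-s'|\le\delta}}\sup_x|u^i_s(x)-u^i_{s'}(x)|>M/6\Big\}\le Cm\delta^4.
\]
All three bounds tend to zero, since $\log m=O(\ell^{3/2})$. Off the three exceptional events, $\sup_{|x|\ge\ell}u_t(x)\ge M/2$ for every $t\in[t_1,t_2]$. This therefore happens for infinitely many $\ell$, almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:bounded} gives both upper bounds. If $\Gamma_t=\infty$, then Propositions \ref{pr:lower} and \ref{pr:unbounded} apply with $t_1=t_2=t$ and every $M\ge1$. The upper limit is then infinite. It remains to show that it is positive when $\Gamma_t>-\infty$.

Let $m\ge3$ be an integer. The field $\e^mu$ solves \eqref{heat} with coefficient $\e^m\sigma(\e^{-m}z)$ and initial measure $\e^mu_0$. These coefficients inherit from $\sigma$ all the bounds listed in Proposition \ref{pr:lower}. So that proposition holds for $M=1$ with a constant $C_*$ that does not depend on $m$.

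Let $N'$ and $\Gamma'_t$ be the quantities associated with $\e^mu_0$, and put $\ell':=\ell-m+2$. For large $\ell$, an $\ell$-heavy cell of $u_0$ meets at most two $\ell'$-cells. One of them has $\e^mu_0$-mass at least $\frac12\e^2\ell^{-1/2}\e^{-\ell'}$, and so is $\ell'$-heavy for $\e^mu_0$. Each $\ell'$-cell meets at most three $\ell$-cells. Hence $N'(\ell')\ge N(\ell)/3$, and
\[
\Gamma'_t\ge\Gamma_t+\tfrac32c_t(m-2).
\]
Choose $m$ so that $\Gamma'_t>C_*+2$. Proposition \ref{pr:unbounded} yields $\limsup_{|x|\to\infty}u_t(x)\ge\e^{-m}/2$ a.s.

The last sentence of the theorem follows because $u_t$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:time}]
(i) Suppose that $9\overline\lambda{}^4\gamma^2t<32$. Choose $\lambda>\overline\lambda$ so that $\gamma<c_t$. Then $\Gamma_t=-\infty$, and (D$^+$) holds with an $\omega$ that vanishes near $0$. Apply Proposition \ref{pr:bounded} for rational $t_0$ and $t$.

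(ii) Suppose that $9\underline\lambda^4\gamma^2t_1>32$, and let $t_2>t_1$ and $M\ge1$. Choose $\lambda\in(0,\underline\lambda)$ and $c'$ so that $c_{t_1}<c'<\gamma$. The coefficient $\sigma^*(z):=\min\{\sigma(z),\lambda z\}$ equals $\lambda z$ for small $z\ge0$, so it satisfies (P) and (D).

Fix a seed and a time $t\in[t_1,t_2]$. Let $J_j$ be the cell that Proposition \ref{pr:lower} provides for $\sigma^*$ and the level $3M$. Let $Y$ and $Y^*$ be the averages over $J_j$, at time $t$, of the solutions started from this seed with coefficients $\sigma$ and $\sigma^*$.

Mollifying $(z-3M/2)_+$ gives a smooth convex nondecreasing $\phi$ with $(z-2M)_+\le\phi(z)\le(z-M)_+$. Apply (F2) to $\phi$ evaluated at Riemann sums, and pass to the limit. We obtain
\[
\E(Y-M)_+\ge\E\phi(Y)\ge\E\phi(Y^*)\ge\P\{Y^*\ge3M\}\ge\e^{-c_{t_1}\ell^{3/2}-C\sqrt\ell}.
\]
For each fixed $q\ge2$, \eqref{mom} shows that $\|Y\|_q\le1$ when $\ell$ is large. H\"older's inequality then gives $\E(Y-M)_+\le\P\{Y>M\}^{1-1/q}$. Taking $q$ large enough, we find that
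\[
\P\{Y>M\}\ge\pi_\ell:=\e^{-c'\ell^{3/2}}
\]
for all large $\ell$. Since $c'<\gamma$, Proposition \ref{pr:unbounded} applies. Let $t_1$, $t_2$ and $M$ run through the rationals.
\end{proof}

\section{Proof of Theorem \ref{th:intro}}

By Theorem \ref{th:main}, it suffices to show that \eqref{O} is equivalent to $\Gamma_t<\infty$. Both conditions fail if $u_0$ does not tend to zero. Otherwise, for large $\ell$, the number
\[
x_\ell:=\sup\{x\ge0:u_0(x)\ge\e^{-\ell}\}
\]
is positive and finite. Cells inside $(-x_\ell,x_\ell)$ are heavy, and cells outside $[-x_\ell,x_\ell]$ are not. Hence $\log N(\ell)=\log x_\ell+O(\log\ell)$. Since $(\ell+B)^{3/2}=\ell^{3/2}+(\frac32B+o(1))\sqrt\ell$, we have $\Gamma_t<\infty$ if and only if, for some $B$,
\begin{equation}\label{last}
\log x_\ell\le c_t(\ell+B)^{3/2}\qquad\text{for all large }\ell.
\end{equation}

Suppose that \eqref{last} holds, that $x$ is large, and that $u_0(x)>0$. Then $x\le x_\ell$ for $\ell:=\lceil-\log u_0(x)\rceil$, and so
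\[
\log u_0(x)\le-(c_t^{-1}\log x)^{2/3}+O(1).
\]
Conversely, this bound implies \eqref{last} by the definition of $x_\ell$. It is the same as \eqref{O}, because $c_t^{-2/3}=(9\lambda^4t/32)^{1/3}$.\qed

\end{document}
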